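\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bba{\mathbb{A}}
\def\bbg{\mathbb{G}}
\def\bbl{\mathbb{L}}
\def\bbs{\mathbb{S}}
\def\bbu{\mathbb{U}}
\def\acts{\curvearrowright}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}
\title{Inducing super-approximation: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salehi Golsefidy and Zhang proved that a finitely generated group $\Gamma_1\subseteq\GL_{n_0}(\bbz[1/q_0])$ inherits super-approximation from a finitely generated subgroup $\Gamma_2$, provided that the connected Zariski-closure of $\Gamma_2$ normally generates that of $\Gamma_1$. We give a short proof of this theorem. One change of variables estimate along rational curves treats all the primes at once, and the finite generation of $\Gamma_1$ takes the place of quasi-randomness. Strong approximation is needed only for $\Gamma_2$.
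\end{abstract}
\maketitle

\section{Introduction and the statement of the results.}

Fix positive integers $n_0$ and $q_0$. Throughout, $p$ ranges over the primes that do not divide $q_0$. For a finitely generated group $\Gamma\subseteq \GL_{n_0}(\bbz[1/q_0])$, write $\wh\Gamma$ for its closure in the compact group $\prod_p\GL_{n_0}(\bbz_p)$. A finite symmetric generating set $\Omega$ of $\Gamma$ defines a self-adjoint operator
\[
T_\Omega v:=\frac{1}{|\Omega|}\sum_{s\in\Omega}sv
\]
on every unitary representation of $\wh\Gamma$. Let $\lambda(\Omega)$ be its norm on the space $L^2(\wh\Gamma)^\circ$ of functions of mean zero. The action $\Gamma\acts\wh\Gamma$ has \emph{spectral gap}, or $\Gamma$ has \emph{super-approximation}, if $\lambda(\Omega)<1$. For infinite $\Gamma$ this says that the Cayley graphs of $\Gamma$ modulo the integers coprime to $q_0$ are expanders.

Our generating sets contain the identity. This makes the definition independent of $\Omega$, and nothing is lost by it (see Remark~\ref{r:identity}).

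The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Salehi Golsefidy and Zhang {\cite[Theorem 1]{SGZ}}]\label{t:main}
Consider finitely generated groups $\Gamma_2\subseteq\Gamma_1\subseteq\GL_{n_0}(\bbz[1/q_0])$, and write $\bbg_i^\circ$ for the identity component of the Zariski-closure of $\Gamma_i$ in $(\GL_{n_0})_\bbq$. Assume that no proper closed normal subgroup of $\bbg_1^\circ$ contains $\bbg_2^\circ$. If $\Gamma_2\acts\wh\Gamma_2$ has spectral gap, then so does $\Gamma_1\acts\wh\Gamma_1$.
\end{thm}

As in \cite{SGZ}, it is deduced from a bounded generation statement. For a subset $S$ of a group, $S^m$ denotes the set of products of $m$ elements of $S$.

\begin{thm}\label{t:BG}
In the notation of Theorem~\ref{t:main}, assume that $\bbg_2^\circ$ is perfect and lies in no proper closed normal subgroup of $\bbg_1^\circ$. Let $\Omega_1$ be a finite symmetric generating set of $\Gamma_1$. Then $\wh\Gamma_1=(\Omega_1\cup\wh\Gamma_2)^m$ for some $m$.
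\end{thm}

Let us recall the earlier work.
\begin{enumerate}
\item For arithmetic subgroups of semisimple groups, Theorem~\ref{t:main} follows from the work of Burger and Sarnak \cite{BS}.
\item The idea of transferring a spectral gap through a bounded product of conjugates is due to Varj\'u, who treated the Apollonian group in the appendix of \cite{BK}. Further cases are in \cite{FSZ}. The only proof of the general case that we know of is the one in \cite{SGZ}.
\item Super-approximation is known, by much deeper methods, for Zariski-dense subgroups of $\SL_n(\bbz)$ \cite{BV}, for subgroups of $\SL_n(\bbz)$ with $\bbq$-simple Zariski-closure \cite{HS}, and in the cases treated in \cite{TZ}. For square-free moduli and for prime powers, expansion is equivalent to the perfectness of the connected Zariski-closure \cite{SGV,SG}. None of these results is used here.
\end{enumerate}

\subsection{Outline of the proof.}
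The only deep input is Nori's strong approximation theorem. It is applied to both groups in \cite{SGZ}; we apply it once, to the smaller one. In this outline assume that the Zariski-closures $\bbg_i$ are connected, and let $d=\dim\bbg_1$.

{\bf Step 0. (The smaller group)} Spectral gap forces $\bbg_2$ to be perfect. So by Nori's theorem $\wh\Gamma_2$ contains a product $\prod_p\iota(K_p)$, where $\iota:\bbl\to\bbg_2$ is the simply-connected cover and $\prod_pK_p$ is open in $\prod_p\bbl(\bbz_p)$. This step is the same as in \cite{SGZ}.

{\bf Step 1. (Rational curves)} A product of $d$ rational curves in $\bbl$, each mapped to $\bbg_2$ and conjugated by some $\gamma_i\in\Gamma_1$, gives a dominant rational map $F:\bba^d\dashrightarrow\bbg_1$ (Proposition~\ref{p:curves}).

{\bf Step 2. (Volume)} The Jacobian of $F$ is a single non-zero rational function over $\bbq$. Hence the product of the $d$ groups $\gamma_i\iota(K_p)\gamma_i^{-1}$ fills a proportion of $\bbg_1(\bbz_p)$ that is bounded below independently of $p$ (Proposition~\ref{p:volume}). So it generates, in a bounded number of steps, a subgroup $N_p$ of bounded index.

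{\bf Step 3. (Finite generation)} We never determine $N_p$. The group $\Gamma_1$ has only finitely many subgroups of a given index, and so $\prod_pN_p$ has finite index in $\wh\Gamma_1$. This gives Theorem~\ref{t:BG}, and Theorem~\ref{t:main} follows by the triangle inequality.

In \cite{SGZ} the whole of $\bbg_1(\bbz_p)$ is generated for large $p$, after passing to the simply-connected cover of $\bbg_1$. That takes separate arguments for the quotient modulo $p$, for a deep congruence subgroup, and for the layers in between. They rest on the module structure of the Lie algebra of a perfect group, integral models, the fiber estimates of Pink and R\"utsche, the theorems of Landazuri--Seitz and Gowers, and a quantitative $p$-adic open mapping theorem. Steps 1--3 need none of these.

\section{Preliminary results.}

The results of this section are known; we include the short arguments. For a $\bbq$-subgroup $\bbg$ of $\GL_n$ we put $\bbg(\bbz_p):=\bbg(\bbq_p)\cap\GL_n(\bbz_p)$.

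\subsection{Recalling basic properties of spectral gap.}

\begin{lem}\label{l:gap}
The action $\Gamma\acts\wh\Gamma$ has spectral gap if and only if there is $C\geq1$ such that
\begin{equation}\label{e:gap}
\sup_{g\in\wh\Gamma}\|gv-v\|\le C\max_{s\in\Omega}\|sv-v\|
\end{equation}
for every vector $v$ in every continuous unitary representation of $\wh\Gamma$.
\end{lem}

\begin{proof}
We use the identity $\sum_{s\in\Omega}\|sv-v\|^2=2|\Omega|\langle v-T_\Omega v,v\rangle$.

Suppose $\lambda:=\lambda(\Omega)<1$. To prove \eqref{e:gap} we may assume that $v$ is orthogonal to the invariant vectors. By the Peter--Weyl theorem, the space of such vectors is a direct sum of subrepresentations of $L^2(\wh\Gamma)^\circ$. Hence $\max_s\|sv-v\|^2\ge2(1-\lambda)\|v\|^2$, while $\|gv-v\|\le2\|v\|$.

Conversely, assume \eqref{e:gap} and let $v\in L^2(\wh\Gamma)^\circ$ be a unit vector. Since $\int gv\,dg=0$, the left side of \eqref{e:gap} is at least $1$. Hence $\langle T_\Omega v,v\rangle\le1-1/(2C^2|\Omega|)$. As $1\in\Omega$, we also have $\langle T_\Omega v,v\rangle\ge-1+2/|\Omega|$.
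\end{proof}

\begin{remark}\label{r:identity}
By the triangle inequality, changing $\Omega$ changes only the constant in \eqref{e:gap}. The assumption $1\in\Omega$ was used only in the last sentence of the proof. Without it there may be a continuous character $\chi:\wh\Gamma\to\{\pm1\}$ equal to $-1$ on $\Omega$, and then $\lambda(\Omega)=1$ trivially. This is the only exception. Indeed, if \eqref{e:gap} holds and $\lambda(\Omega)=1$, then there are real unit vectors $v\in L^2(\wh\Gamma)$ with $\max_s\|sv+v\|$ arbitrarily small. By \eqref{e:gap} for $v\otimes v$, every $g$ then has a sign $\chi(g)$ with $\|gv-\chi(g)v\|<1/2$, and $\chi$ is such a character.
\end{remark}

The next lemma is contained in \cite[Section 2.2]{SG}. We prove it by the F{\o}lner set argument of Lubotzky and Weiss \cite{LW}.

\begin{lem}\label{l:perfect}
If $\Gamma\acts\wh\Gamma$ has spectral gap, then the identity component $\bbg^\circ$ of the Zariski-closure $\bbg$ of $\Gamma$ is perfect.
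\end{lem}

\begin{proof}
Suppose not, and let $\rho:\bbg\to\GL_r$ be a $\bbq$-representation with kernel $[\bbg^\circ,\bbg^\circ]$. Then $\rho(\Gamma)$ is infinite and virtually abelian. So it has a finite subset $E$ with $|\rho(s)E\,\triangle\,E|<2|E|/C^2$ for all $s\in\Omega$, where $C$ is as in \eqref{e:gap}, and there is $\gamma\in\Gamma$ with $\rho(\gamma)E\cap E=\emptyset$.

Fix $p$, and take an open subgroup $W$ of $\GL_r(\bbq_p)$ so small that the finite set $\rho(\Omega\cup\{\gamma\})E$ injects into $\GL_r(\bbq_p)/W$. The group $\wh\Gamma$ acts continuously on $\ell^2(\GL_r(\bbq_p)/W)$ through its projection to $\bbg(\bbz_p)$. The indicator function $v$ of the image of $E$ satisfies $\|\gamma v-v\|^2=2|E|>C^2\|sv-v\|^2$ for all $s\in\Omega$, contrary to \eqref{e:gap}.
\end{proof}

\subsection{Recalling strong approximation.}
A connected perfect $\bbq$-group has a Levi decomposition $\bbs\ltimes\bbu$ over $\bbq$, with $\bbs$ semisimple and $\bbu$ unipotent. It is called simply-connected if $\bbs$ is. Replacing $\bbs$ by its simply-connected cover gives a central $\bbq$-isogeny from a connected, perfect, simply-connected group.

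\begin{thm}[Nori {\cite[Theorem 5.4]{Nor}}]\label{t:Nori}
If the Zariski-closure $\bbl$ of a finitely generated group $\Lambda\subseteq\GL_n(\bbz[1/q_0])$ is connected, perfect and simply-connected, then $\wh\Lambda$ is open in $\prod_p\bbl(\bbz_p)$.
\end{thm}

The passage to the cover in the next proof is the usual one; compare \cite[Section 2.3]{SG} and \cite[Section 7]{SGZ}.

\begin{cor}\label{c:Nori}
Suppose the Zariski-closure $\bbg$ of a finitely generated group $\Gamma\subseteq\GL_{n_0}(\bbz[1/q_0])$ is connected and perfect. Let $\iota:\bbl\to\bbg$ be its simply-connected cover, and fix a $\bbq$-embedding $\bbl\subseteq\GL_n$. Then there are open subgroups $K_p\subseteq\bbl(\bbz_p)$, with equality for all but finitely many $p$, such that $\prod_p\iota(K_p)\subseteq\wh\Gamma$.
\end{cor}

\begin{proof}
The group $\iota(\bbl(\bbq))$ is the kernel of the connecting homomorphism from $\bbg(\bbq)$ to the abelian torsion group $H^1(\bbq,\ker\iota)$, in which $\Gamma$ has finite image. So $\Lambda_0:=\iota^{-1}(\Gamma)\cap\bbl(\bbq)$ maps, with finite kernel, onto a subgroup of finite index in $\Gamma$. Hence $\Lambda_0$ is finitely generated and Zariski-dense in $\bbl$.

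In particular $\Lambda_0\subseteq\bbl(\bbz_p)$ for all but finitely many $p$. For every $p$, it lies in the preimage of $\bbg(\bbz_p)$ in $\bbl(\bbq_p)$, which is compact as $\iota$ is a finite morphism. So $\Lambda_0\cap\bbl(\bbz_p)$ has finite index in $\Lambda_0$, and therefore so does $\Lambda:=\Lambda_0\cap\GL_n(\bbz[1/q_0])$. By Theorem~\ref{t:Nori}, $\wh\Lambda$ contains a product $\prod_pK_p$ of the stated form, and $\iota(\wh\Lambda)\subseteq\wh\Gamma$ by continuity.
\end{proof}

\subsection{Recalling $p$-adic integration.}
A regular $d$-form $\eta$ on a smooth $d$-dimensional $\bbq$-variety $Y$ defines a measure $|\eta|_p$ on $Y(\bbq_p)$. If $\eta=f\,dy_1\wedge\dots\wedge dy_d$ in local analytic coordinates, then $|\eta|_p=|f(y)|_p\,dy$, where $dy$ is the Haar measure that gives $\bbz_p^d$ mass one. This does not depend on the coordinates \cite[Section 2.2]{Wei}. In particular, a non-zero left-invariant top-degree form on an algebraic group gives a left Haar measure.

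\begin{lem}\label{l:change}
Let $F:X\to Y$ be a morphism of smooth affine $\bbq$-varieties of pure dimension $d$, and let $\eta$ be a regular $d$-form on $Y$. There is a constant $D$, independent of $p$, such that
\[
\int_B|F^*\eta|_p\le D\int_A|\eta|_p
\]
whenever $B\subseteq X(\bbq_p)$ is open, $A\subseteq Y(\bbq_p)$ is compact, and $F(B)\subseteq A$.
\end{lem}

\begin{proof}
The form $F^*\eta$ vanishes where $dF$ is not invertible, so we may remove those points from $B$. Each remaining point is Zariski-isolated in its fiber. The number and the degrees of the equations of a fiber depend only on $F$. Hence, by B\'ezout's inequality, $F$ is at most $D$-to-one on $B$ for some $D=D(F)$. By the inverse function theorem, $B$ is a countable disjoint union of compact open sets $B_j$, each of which $F$ maps isomorphically onto an open set. Thus
\[
\int_B|F^*\eta|_p=\sum_j\int_{F(B_j)}|\eta|_p\le D\int_A|\eta|_p.\qedhere
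\]
\end{proof}

\section{Bounded generation by rational curves: Zariski-topology.}\label{s:curves}

In this section and the next we work in the following setting.
\begin{itemize}
\item[(A1)] $\Gamma_2\subseteq\Gamma_1\subseteq\GL_{n_0}(\bbz[1/q_0])$ are finitely generated, their Zariski-closures $\bbg_2\subseteq\bbg_1$ are connected, and $d:=\dim\bbg_1\geq1$.
\item[(A2)] $\bbg_2$ is perfect and lies in no proper closed normal $\bbq$-subgroup of $\bbg_1$.
\item[(A3)] $\iota:\bbl\to\bbg_2$ and $K_p\subseteq\bbl(\bbz_p)$ are given by Corollary~\ref{c:Nori} for $\Gamma_2$.
\end{itemize}
By a \emph{curve} we mean a rational map $c:\bba^1\dashrightarrow\bbl$ over $\bbq$ which is defined at $0$ and has $c(0)=1$. The next proof is the classical dimension argument of \cite[Proposition 2.2]{Bor}, run with curves.

\begin{prop}\label{p:curves}
Under {\rm (A1)--(A3)}, there are $\gamma_1,\dots,\gamma_d\in\Gamma_1$ and curves $c_1,\dots,c_d$ such that the rational map
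\[
F:\bba^d\dashrightarrow\bbg_1,\qquad F(t):=\gamma_1\iota(c_1(t_1))\gamma_1^{-1}\cdots\gamma_d\iota(c_d(t_d))\gamma_d^{-1}
\]
is dominant.
\end{prop}

\begin{proof}
A connected linear algebraic group over a perfect field is unirational over that field \cite[Theorem 18.2]{Bor}. So there is a dominant rational map $\psi:\bba^r\dashrightarrow\bbl$ over $\bbq$. After translations in $\bba^r$ and in $\bbl$, it is defined at $0$ and $\psi(0)=1$. Then $t\mapsto\psi(tu)$ is a curve for each $u\in\bbq^r$. Hence the values $c(1)$ of the curves that are defined at $1$ form a Zariski-dense subset $\Sigma$ of $\bbl$.

Consider maps of the same shape as $F$, with $k\ge0$ factors, for which the Zariski-closure $Z$ of the image has dimension exactly $k$. The empty product is one of them. Choose one with $k$ maximal; then $Z$ is irreducible and contains $1$. Append any further factor $\gamma\iota(c(t_{k+1}))\gamma^{-1}$. The new closure is irreducible, has dimension at most $k+1$, and contains $Z$ because $c(0)=1$. By the maximality of $k$ it equals $Z$. Therefore
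\[
Z\cdot ghg^{-1}\subseteq Z
\]
for all $(g,h)\in\Gamma_1\times\iota(\Sigma)$, and by density for all $(g,h)\in\bbg_1\times\bbg_2$. So $Z$ contains the closure of the group generated by the conjugates of $\bbg_2$, which is a normal $\bbq$-subgroup. By (A2), $Z=\bbg_1$ and $k=d$.
\end{proof}

\section{Bounded generation: all the primes at once.}\label{s:volume}

With $\gamma_1,\dots,\gamma_d$ as in Proposition~\ref{p:curves}, put
\[
A_p:=\gamma_1\iota(K_p)\gamma_1^{-1}\cdots\gamma_d\iota(K_p)\gamma_d^{-1}.
\]
This is a compact subset of $\bbg_1(\bbz_p)$ that contains $1$. We show that it is large, and hence quickly generates a large subgroup. Over finite fields, related passages from a dominant product map to a subgroup of bounded index appear in \cite{Nor} and \cite{HP}. For a fixed $p$, unirational parametrizations are compared with Haar measure in \cite[Section 3]{RYZ}.

\begin{prop}\label{p:volume}
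Under {\rm (A1)--(A3)}, let $\mu_p$ be the Haar probability measure of $\bbg_1(\bbz_p)$. Then $\inf_p\mu_p(A_p)>0$.
\end{prop}

\begin{proof}
Let $\eta$ be a non-zero left-invariant $d$-form on $\bbg_1$ defined over $\bbq$. Then
\[
\mu_p(A_p)=\int_{A_p}|\eta|_p\Big/\int_{\bbg_1(\bbz_p)}|\eta|_p,
\]
and we apply Lemma~\ref{l:change} to each of the two integrals.

{\bf Claim 1.} The denominator is bounded above independently of $p$.

{\em Proof of Claim 1.} The entries $x_j$ of $g$ and $g^{-1}$ embed $\bbg_1$ as a closed subvariety of an affine space. So $\eta=\sum_If_I\,dx_I$, where $I$ runs over the sets of $d$ coordinates and the $f_I$ are polynomials in the $x_j$. After scaling $\eta$, the $f_I$ have integer coefficients, and then $|\eta|_p\le\sum_I|dx_I|_p$ on $\bbg_1(\bbz_p)$. The projection $x_I:\bbg_1\to\bba^d$ sends $\bbg_1(\bbz_p)$ into $\bbz_p^d$, which has mass one. By Lemma~\ref{l:change}, each $\int_{\bbg_1(\bbz_p)}|dx_I|_p$ is bounded independently of $p$.

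{\bf Claim 2.} The numerator is bounded away from zero independently of $p$.

{\em Proof of Claim 2.} Write $F^*\eta=J\,dt_1\wedge\dots\wedge dt_d$. Since $F$ is dominant and the characteristic is zero, $J$ is a non-zero element of $\bbq(t_1,\dots,t_d)$. Let $a\in\bbz[t_1,\dots,t_d]$ be a non-zero common denominator, so that $J$, $J^{-1}$ and all the entries of the matrices $c_i(t_i)^{\pm1}$ lie in $\bbz[t_1,\dots,t_d,1/a]$. Then $F$ is a morphism on the affine variety $X:=\{a\neq0\}\subseteq\bba^d$, and it sends the open set
\[
B_p:=\{t\in X(\bbq_p)\mid c_i(t_i)\in K_p\text{ for }i=1,\dots,d\}
\]
into $A_p$. By Lemma~\ref{l:change}, it is enough to bound $\int_{B_p}|J(t)|_p\,dt$ away from zero.

This integral is positive for every $p$. Indeed $c_i(0)=1$ and $K_p$ is open, so $B_p$ contains all the points $t$ near $0$ with $a(t)\ne0$.

For all large $p$, we have $K_p=\bbl(\bbz_p)$ and $a$ is non-zero modulo $p$. Then every $t\in\bbz_p^d$ for which $a(t)$ is a unit lies in $B_p$ and has $|J(t)|_p=1$. As $a$ has at most $(\deg a)p^{d-1}$ zeros modulo $p$, the integral is at least $1-(\deg a)/p$. This proves the claim and the proposition.
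\end{proof}

The following packing lemma is folklore.

\begin{lem}\label{l:packing}
Let $G$ be a compact group with Haar probability measure $\mu$, and let $k$ be a positive integer. If $S\subseteq G$ is compact and symmetric, $1\in S$, and $\mu(S)>1/k$, then $S^{3k}$ is a subgroup of index less than $k$.
\end{lem}

\begin{proof}
Suppose some element of $\langle S\rangle$ has word length greater than $3k$ with respect to $S$. The initial segments of a shortest word for it give elements $g_1,\dots,g_k$ such that $g_j$ has length exactly $3j$. The elements of $g_jS$ have length between $3j-1$ and $3j+1$. So these $k$ translates of $S$ are disjoint, which contradicts $\mu(S)>1/k$. Thus $S^{3k}=\langle S\rangle$, and each coset of this group has measure greater than $1/k$.
\end{proof}

\section{Bounded generation: the adelic closure.}

\begin{proof}[Proof of Theorem~\ref{t:BG}]
We may assume that $\Gamma_1$ is infinite. The group $\Gamma_i^\circ:=\Gamma_i\cap\bbg_i^\circ(\bbq)$ has finite index in $\Gamma_i$, is finitely generated, and is Zariski-dense in $\bbg_i^\circ$. So Sections~\ref{s:curves} and~\ref{s:volume} apply to $\Gamma_2^\circ\subseteq\Gamma_1^\circ$. Choose $k$ with $\mu_p(A_p)>1/k$ for all $p$. By Lemma~\ref{l:packing},
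\[
N_p:=(A_pA_p^{-1})^{3k}
\]
is a compact subgroup of index less than $k$ in $\bbg_1^\circ(\bbz_p)$. Multiplication in a direct product is coordinatewise, and neither $k$ nor the $\gamma_i$ depend on $p$. Hence
\[
N:=\prod_pN_p=(AA^{-1})^{3k},\qquad\text{where}\quad A:=\prod_pA_p\subseteq\gamma_1\wh\Gamma_2\gamma_1^{-1}\cdots\gamma_d\wh\Gamma_2\gamma_d^{-1}
\]
by Corollary~\ref{c:Nori}. In particular $N$ is contained in a power of $\Omega_1\cup\wh\Gamma_2$.

Each group $\Gamma_1^\circ\cap N_p$ has index less than $k$ in $\Gamma_1^\circ$. A finitely generated group has only finitely many subgroups of index less than $k$, as it has only finitely many homomorphisms to the symmetric group on $k$ letters. So the intersection
\[
\Gamma_1^\circ\cap N=\bigcap_p(\Gamma_1^\circ\cap N_p)
\]
has only finitely many distinct terms, and it has finite index in $\Gamma_1$. Thus $\Gamma_1\subseteq RN$ for a finite set $R\subseteq\Gamma_1$. Since $RN$ is a compact subset of $\wh\Gamma_1$, it equals $\wh\Gamma_1$. As $R$ lies in a power of $\Omega_1$, the theorem follows.
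\end{proof}

\section{Proof of Theorem~\ref{t:main}: transferring the spectral gap.}

Let $\Omega_i$ be a finite symmetric generating set of $\Gamma_i$ containing $1$, and choose $b\ge1$ with $\Omega_2\subseteq\Omega_1^b$. Since $\Gamma_2\acts\wh\Gamma_2$ has spectral gap, \eqref{e:gap} holds for $\Gamma_2$ with some $C\ge1$, and $\bbg_2^\circ$ is perfect by Lemma~\ref{l:perfect}. So Theorem~\ref{t:BG} gives $\wh\Gamma_1=(\Omega_1\cup\wh\Gamma_2)^m$ for some $m$.

Let $v$ be a vector in a continuous unitary representation of $\wh\Gamma_1$. Put $\delta(g):=\|gv-v\|$ and $\varepsilon:=\max_{s\in\Omega_1}\delta(s)$. Since $\delta(gh)\le\delta(g)+\delta(h)$, we have $\delta\le b\varepsilon$ on $\Omega_2$. By \eqref{e:gap} for the restriction of the representation to $\wh\Gamma_2$, we get $\delta\le Cb\varepsilon$ on $\wh\Gamma_2$. Hence $\delta\le mCb\varepsilon$ on $\wh\Gamma_1$. This is \eqref{e:gap} for $\Gamma_1$ with the constant $mCb$, and so $\Gamma_1\acts\wh\Gamma_1$ has spectral gap by Lemma~\ref{l:gap}.\qed

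\end{document}
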